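\documentclass[reprint,amsmath,amssymb,aps,prl]{revtex4-1}

\usepackage[utf8]{inputenc}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\dd}{{\rm d}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\fm}{\,{\rm fm}}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\NS}{N_A^{\rm S}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{An exact quantum law of mass action for light (anti-)nuclei in ultra-relativistic heavy ion collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Light nuclei leave heavy ion collisions with thermal yields, although the hadronic medium gives them a width far above their binding energy. Rate equations explain the yields by continuous breakup and regeneration, but they treat the nuclei as sharp on-shell particles, which such a width calls into question. We remove this assumption. For a medium that absorbs and emits individual nucleons, we solve the real-time quantum dynamics of $A$ interacting nucleons exactly, at leading order in the nucleon density and without a freeze-out prescription. At constant temperature the final yields obey the Saha equation exactly, for any nuclear force and any ratio of width to binding energy. In an expanding and cooling fireball they are an average of the Saha yield over the last emission times, with a correction that we bound from above and below. The ratio of width to binding energy does not enter these bounds. For Gaussian wave functions and LHC conditions, the yields of d, t and $^4$He are at least 0.88 times the geometric mean of the Saha yield, and at most 1.01, 1.09 and 1.27 times its arithmetic mean, for any history of the nucleon fugacity. The coalescence formula is the on-shell approximation to the same solution.
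\end{abstract}

\maketitle

In the early universe, deuterons could accumulate only after the temperature had dropped well below their binding energy. Heavy ion collisions seem to ignore this restriction. The yields of light nuclei measured at the LHC \cite{ALICE} are close to those of a hadron gas at the chemical freeze-out temperature $T_{\rm ch}\approx155\MeV$ \cite{Andronic}. A kinetic explanation has emerged for this. The hadrons cool in partial chemical equilibrium (PCE) \cite{Bebie}, and the Saha equation then gives nuclear yields that hardly depend on temperature \cite{XuRapp,Saha}. Neidig \emph{et al.}~\cite{Neidig} solved a network of rate equations numerically and found that the nuclei equilibrate within $0.5$--$1.5\fm/c$ and follow the Saha values to 5--10\%. Transport calculations agree for the deuteron \cite{Oliinychenko}, but give a reduced triton yield \cite{Sun,Ege}. The present status is surveyed in \cite{RRTF}.

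This explanation has a known weakness. Kinetic equations for bound states are derived in the quasiparticle limit \cite{DB}, whereas a lifetime of $0.5\fm/c$ is a width of almost 200 deuteron binding energies. A nucleus is destroyed long before its binding energy $B$ can be resolved, so it is not clear that detailed balance may be applied to it \cite{Cai,Cohen}. A recent in-medium calculation describes the deuteron as a broad resonance that melts near $135\MeV$ \cite{Melting}. The quantum treatment of regeneration was left open in \cite{Saha,Neidig}. Since then, Kadanoff--Baym \cite{KB} and Lindblad \cite{Lindblad} calculations have shown numerically that a particle bound in an external potential thermalizes in a static bath. They do not give the final yield of an $A$-body nucleus from an expanding medium.

Our starting point is that this yield is fixed by the last interactions of the constituents, an idea that goes back to \cite{Remler,DS} and underlies continuous decoupling \cite{Knoll}. Two further ingredients are known from the coalescence model. The nucleons are off shell \cite{Scheibl,Mrowczynski}, and the size of the nucleus causes a suppression, which Scheibl and Heinz \cite{Scheibl} computed for sudden freeze-out.

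In this letter we combine these ideas in a model that can be solved for every mass number. No reaction of a nucleus is put in, and detailed balance is imposed on single nucleons only. We derive the law of mass action for the nuclei from the Schr\"odinger equation, together with bounds on its corrections in an expanding fireball. To our knowledge the results \eqref{eq:saha}, \eqref{eq:main}, \eqref{eq:bound} and \eqref{eq:final} are new. We set $\hbar=c=1$. All statements apply equally to antinuclei.

The nucleons are nonrelativistic. A group of $k$ of them has the Hamiltonian $H_k=\sum_{j\le k}p_j^2/2m+\Phi_k$, with a translation invariant potential $\Phi_k$. The nucleus is a bound state $\psi$ of $H_A$ with binding energy $B$ and degeneracy $g$. The medium removes and supplies nucleons, as it does through $N+\pi\rightleftharpoons\Delta$. We describe this by the quantum Langevin equation \cite{Gardiner} for the nucleon field $a$,
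\begin{align}
\partial_t a=i[H,a]-\tfrac12\gamma(t)\,a+\sqrt{\gamma(t)}\,\eta(t)\,,
\label{eq:langevin}
\end{align}
where $H$ is the second quantized form of the $H_k$. The absorption rate $\gamma$ is independent of energy and position. The incoming fermion field $\eta$ is in a Gaussian state. Its one-body density matrix $F$ is an operator on functions of \emph{time}, position, spin and isospin, so that the emission need not be Markovian. We define
\begin{align}
\Gamma(t)=\int_t^\infty\gamma\,\dd t'\,,\qquad w(t)=\gamma(t)\,e^{-\Gamma(t)}\,.
\end{align}
The medium is opaque at early times, $\Gamma\to\infty$, and $w$ is the normalized distribution of the last emission time of a nucleon.

We keep the lowest order in $F$ at which a nucleus appears, and all orders in $\gamma$ and $\Phi_k$. Higher orders in $F$ describe Pauli blocking and collisions with further nucleons, which are also absent from the network of \cite{Neidig}. The evolution is unitary and conserves the number of nucleons plus medium fermions. A nucleus therefore requires at least $A$ incoming fermions. If there are exactly $A$, they must be in the state $\Psi$ that evolves into this nucleus and nothing else. In a Gaussian state the $A$-particle sector has the weight $F^{\otimes A}$ at lowest order. Hence the final yield is
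\begin{align}
N_A=\sum\langle\Psi|F^{\otimes A}|\Psi\rangle\,,
\label{eq:yield}
\end{align}
summed over the momenta and spin states of the nucleus. An unbounded $F$, such as a Boltzmann factor, is understood as the monotone limit of its spectral truncations.

To find $\Psi$ we run the evolution backwards. Equation \eqref{eq:langevin} mixes each nucleon mode with a fresh medium mode in every interval $\dd t$. These medium modes are empty in the final state. Going back by $\dd t$, each nucleon thus passes into the medium with amplitude $\sqrt{\gamma\dd t}$, or stays with amplitude $1-\gamma\dd t/2$. It never returns, since each medium mode couples only once. The nucleons that remain evolve with their own Hamiltonian. For $t_1<\dots<t_A$ this gives
\begin{align}
\begin{split}
\Psi(t_1,\dots,t_A)&=\chi\,\prod_{j=1}^A\sqrt{w(t_j)}\,,\\
\chi&=U_1(t_1,t_2)\cdots U_{A-1}(t_{A-1},t_A)\,\psi(t_A)\,.
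\end{split}
\label{eq:chi}
\end{align}
Here $U_k$ is the propagator of $H_k$, acting on nucleons $1,\dots,k$, and $\psi(t)$ is the freely moving nucleus. Other time orderings follow by relabelling. The $U_k$ contain all bound and continuum states of the subsystems, and $\|\chi\|=1$.

As a first case we take a medium at rest, with volume $V$, constant temperature $T=1/\beta$ and an arbitrary nucleon fugacity $\lambda(t)$. A thermal medium is populated according to frequency, $\omega=i\partial_t$, so that
\begin{align}
F=e^{-\beta\omega/2}\,\lambda(t)\,e^{-\beta\omega/2}\,.
\label{eq:F}
\end{align}
The operator $e^{-\beta\omega/2}$ shifts $t$ to $t-i\beta/2$. We assume that $\sqrt w$ is analytic and square integrable in this strip. In Eq.~\eqref{eq:yield} all $A$ times are shifted together. This leaves their order and every $U_k$ unchanged, and multiplies $\psi(t_A)$ by $e^{-\beta E/2}$, where $E=P^2/2Am-B$. The occupation of the state is therefore $\lambda_{\rm out}^Ae^{-\beta E}$, and
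\begin{align}
\begin{split}
N_A&=gV\Big(\frac{AmT}{2\pi}\Big)^{3/2}\lambda_{\rm out}^A\,e^{B/T}\,,\\
\lambda_{\rm out}&=\int\lambda(t)\,\big|w(t-i\beta/2)\big|\,\dd t\,.
\end{split}
\label{eq:saha}
\end{align}
Setting $A=1$ shows that $\lambda_{\rm out}$ is the fugacity of the outgoing nucleons. The Saha equation thus holds \emph{exactly} between the final yields, for any nuclear force and any $\gamma/B$. The decoupling need not be slow compared with $1/B$. The same proof covers the hypertriton, with a separate $\lambda_{\rm out}$ for each constituent.

The relation to coalescence is now explicit. Suppose that the emitted nucleons are put on shell, $F\to\lambda(t)e^{-\beta p^2/2m}$. For the deuteron, Eq.~\eqref{eq:chi} contains only the free propagator $U_1$, which commutes with this $F$. The occupation becomes
\begin{align}
\Big(\int\lambda w\,\dd t\Big)^2e^{-\beta P^2/4m}\,\langle\psi|e^{-\beta p_{\rm rel}^2/m}|\psi\rangle\,.
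\end{align}
This is the coalescence formula for thermal nucleons. Restoring the frequency dependence of $F$ replaces its last factor by $e^{\beta B}$, as energy conservation demands.

Next we include expansion and cooling. We take a homogeneous fireball with flow velocity $u=x/t$, volume $V=\mathcal Vt^3$ and $T=T_{\rm ch}t_{\rm ch}/t$. The resulting law $VT^3={\rm const}$ is a fair approximation to the PCE adiabat \cite{Saha}. The fugacity $\lambda(t)$ remains arbitrary, so it may include resonance feeding and baryon annihilation. In Eq.~\eqref{eq:F} we replace $\beta\omega$ by its local equilibrium form
\begin{align}
\Omega=\tfrac12\big\{T^{-1},\ \omega-\tfrac12(u\cdot p+p\cdot u)+\tfrac12mu^2\big\}\,.
\end{align}
For each nucleon we pass to the comoving coordinate $y=x/t$, with conjugate momentum $q$, by the unitary map $f(x)\to t^{3/2}e^{-imty^2/2}f(ty)$. Direct substitution gives
\begin{align}
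\begin{split}
H_k&\to \cK_k/t^2+\Phi_k(ty)\,,\qquad \cK_k=\sum_{j\le k}\frac{q_j^2}{2m}\,,\\
\Omega&\to2i\theta\,(t\partial_t+\tfrac12)\,,\qquad \theta=\frac1{2T_{\rm ch}t_{\rm ch}}\,.
\end{split}
\label{eq:comoving}
\end{align}
Up to a phase, $e^{-\Omega/2}$ is therefore the rotation $t\to te^{-i\theta}$. For $t_{\rm ch}=9\fm$ \cite{Neidig} the angle is $\theta=0.0707$. We write
\begin{align}
\beta(t)=2t\sin\theta\,,\qquad b(t)=\beta(t)/t^2\,.
\end{align}
This $\beta$ equals $1/T$ to $0.1\%$. The instantaneous Saha yield is
\begin{align}
\NS(t)=g\,\mathcal V\Big(\frac{Am}{2\pi b}\Big)^{3/2}\lambda^Ae^{\beta B}\,.
\end{align}

We assume that $\sqrt w$ is analytic and square integrable in the sector swept by the rotation. We also take the $\Phi_k$ to be local, and bounded and analytic under complex dilations in a sector wider than $\theta$. Sums of Gaussians with arbitrary spin and isospin structure qualify. Then $\psi$ is dilation analytic \cite{BC}. The free propagators in Eq.~\eqref{eq:chi} are contractions in the sector, so the Dyson series of each $U_k$ converges there and is analytic. We may thus evaluate $\Psi$ at the rotated times. Let $\av{\cdots}$ denote the average over $A$ independent times with density
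\begin{align}
|w(te^{-i\theta})|/Z\,,\qquad Z=\int|w(te^{-i\theta})|\,\dd t\,,
\end{align}
labelled in increasing order. We write $\beta_j=\beta(t_j)$ and $b_j=b(t_j)$, and a bar denotes the mean over $j$.

The center-of-mass motion can be integrated exactly. Let $P_k=q_1+\dots+q_k$. Each $U_k$ is the product of an internal propagator and a free propagator that depends only on $P_k$. Since $P_k$ commutes with $U_1,\dots,U_k$, all these free propagators can be moved to the left in Eq.~\eqref{eq:chi}. At the rotated times their squared moduli, together with that for the whole nucleus, multiply to $e^{-\cE}$, where
\begin{align}
\cE=\sum_{k=1}^A(b_k-b_{k+1})\frac{P_k^2}{2km}\ge0\,,\qquad b_{A+1}\equiv0\,.
\label{eq:E}
\end{align}
Thus $\|\chi\|^2=\int\dd\mu\,e^{-\cE}$. Here $\mu$ is the unnormalized distribution of the relative momenta in the state generated by the internal propagators alone. It does not depend on the total momentum $Q=P_A$. Writing $P_k=kQ/A+P_k^0$, we see that $\cE$ is quadratic in $Q$ with leading term $\bar bQ^2/2Am$. Its minimum satisfies $0\le\cE_{\min}\le\cE_0$, where $\cE_0$ is the value at $Q=0$. The Gaussian integral $g\mathcal V\int\dd^3Q/(2\pi)^3$ now gives
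\begin{align}
N_A=Z^A\,\Big\langle\!\!\Big\langle\,C_A\prod_{j=1}^A\NS(t_j)^{1/A}\Big\rangle\!\!\Big\rangle\,,
\label{eq:main}
\end{align}
with
\begin{align}
\begin{split}
C_A&=G\,e^{-\bar\beta B}\int\dd\mu\,e^{-\cE_{\min}}\,,\\
G&=\big[(b_1\cdots b_A)^{1/A}/\,\bar b\,\big]^{3/2}\le1\,.
\end{split}
\label{eq:C}
\end{align}
For comparison, the rate equation $\dd N_A/\dd t=-A\gamma(N_A-\NS)$ gives the average of $\NS(t_A)$ over times drawn from $w$. Equation \eqref{eq:main} is its exact quantum counterpart. The factor $C_A$ depends on neither $\gamma$ nor $\lambda$.

We now bound $C_A$. At the rotated time, the squared norm of the internal state of the nucleus is $e^{\beta B}S(t)$, with
\begin{align}
S(t)=\int|\psi(e^{-i\theta}r)|^2\exp\Big(-\frac{\beta m}{2t^2}\sum_jr_j^2\Big)\,.
\end{align}
The integral runs over the positions $r_j$ relative to the center of mass. The exponential is the Boltzmann factor of the flow across the nucleus, so $S$ is the analogue of the size factor of \cite{Scheibl}. We define Hermitian potentials by
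\begin{align}
e^{-i\theta}\Phi_k(e^{-i\theta}x)=\cos\theta\,\Phi_k^{\rm r}-i\sin\theta\,\Phi_k^{\rm i}\,.
\end{align}
Let $v$ bound the norms of $\Phi_k^{\rm r}$, $\Phi_k^{\rm i}$ and $\Phi_k^{\rm r}+\frac12x\cdot\nabla\Phi_k^{\rm r}$ for all $k<A$. For the deuteron $v=0$. Let $K$ be the mean of $\cK_{A-1}/t_A^2$ in the normalized rotated state of the nucleus at $Q=0$. This is the kinetic energy of $A-1$ nucleons relative to the flow. With $\Delta\beta=\beta_A-\beta_1$, our claim is
\begin{align}
\begin{split}
C_A&=G\,S(t_A)\,e^{(\beta_A-\bar\beta)B}\,e^{\,\xi}\,,\\
\xi&\le v\Delta\beta\,,\\
\xi&\ge-\frac{t_A}{t_1}\,\Delta\beta\,\big[K+(2A-3)v+v^2\Delta\beta\big]\,.
\end{split}
\label{eq:bound}
\end{align}

For the proof, consider the stage $t_k<t<t_{k+1}$. Along the rotated ray, Eq.~\eqref{eq:comoving} gives
\begin{align}
\begin{split}
t^2\partial_t\chi&=(-i\cos\theta\,X+\sin\theta\,Y)\,\chi\,,\\
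X&=\cK_k+t^2\Phi_k^{\rm r}\,,\qquad Y=\cK_k-t^2\Phi_k^{\rm i}\,.
\end{split}
\end{align}
In terms of normalized expectation values this implies
\begin{align}
\frac{\dd}{\dd t}\ln\|\chi\|^2&=\frac{2\sin\theta}{t^2}\langle Y\rangle\,,\label{eq:norm}\\
\frac{\dd\langle X\rangle}{\dd t}&=\langle\partial_tX\rangle+\frac{2\sin\theta}{t^2}\,{\rm Re}\langle\delta X\,\delta Y\rangle\,,\label{eq:X}
\end{align}
where $\delta X=X-\langle X\rangle$. For the internal evolution alone, $\cK_k$ is replaced by its internal part, and $Y\ge-vt^2$. Integrating Eq.~\eqref{eq:norm} back from $t_A$ to $t_1$ gives $\int\dd\mu\le e^{\beta_AB}S(t_A)e^{v\Delta\beta}$. Since $\cE_{\min}\ge0$, this is the upper bound.

For the lower bound, $\cE_{\min}\le\cE_0$ shows that the integral in Eq.~\eqref{eq:C} is at least $\|\chi\|^2$ at $Q=0$. We have $\|\partial_tX\|\le2vt$ and $\|X-Y\|\le2vt^2$. With $\sigma^2=\langle\delta X^2\rangle$, the Cauchy--Schwarz inequality gives
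\begin{align}
{\rm Re}\langle\delta X\,\delta Y\rangle\ge\sigma^2-2vt^2\sigma\ge-v^2t^4\,.
\end{align}
We integrate Eq.~\eqref{eq:X} backwards and use $\|X-\cK_k\|\le vt^2$ at both ends. Within a stage, $\langle\cK_k\rangle$ then grows by at most $t_A^2[2v+v^2(\beta_{k+1}-\beta_k)]$. It does not grow in the free stage $k=1$, or when a nucleon is removed. There are $A-2$ interacting stages, so throughout
\begin{align}
\langle Y\rangle\le t_A^2\big[K+(2A-3)v+v^2\Delta\beta\big]\,.
\end{align}
We insert this in Eq.~\eqref{eq:norm} and use $b_1-b_A=\Delta\beta/t_1t_A$. This completes the proof of Eq.~\eqref{eq:bound}.

Two quantities thus control $C_A$. One is the size of the nucleus relative to the length $t\sqrt{T/m}$ set by the flow. The other is the change of $1/T$ \emph{during decoupling}, measured against the temperature and the nuclear energies. Neither $\gamma/B$ nor the formation time $1/B$ appears. The constants in Eq.~\eqref{eq:bound} hold for every potential in the class, and for $A\ge3$ they are too crude to give precise numbers at the LHC.

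To obtain such numbers we use Gaussian wave functions, $\psi\propto\exp(-\sum_jr_j^2/2\ell^2)$. The rms radius $r$ fixes $\ell^2=2Ar^2/3(A-1)$. For $A\ge3$ we also assume, as in the oscillator shell model, that the Gaussian of $k<A$ nucleons with the same $\ell$ is an eigenstate of $H_k$. Its binding energy $B_k$ is taken to be that of d or t, and $B_1=0$, $B_A=B$. No assumption on $\Phi_k$ beyond this and translation invariance is needed.

The internal state in Eq.~\eqref{eq:chi} then factorizes in the orthonormal Jacobi coordinates $\rho_2,\dots,\rho_A$ of the $y_j$. The $k$th factor is proportional to $e^{-\alpha_k\rho_k^2/2}$, with $\alpha_k=z_k^2/\ell^2+imz_k$ and $z_k=t_ke^{-i\theta}$. Hence
\begin{align}
\begin{split}
\int\dd\mu&=\prod_{k=2}^As(t_k)\,e^{\beta_k(B_k-B_{k-1})}\,,\\
s(t)&=\big(\cos2\theta+m\ell^2\sin\theta/t\big)^{-3/2}\,.
\end{split}
\label{eq:gauss}
\end{align}
The separation energies $B_k-B_{k-1}$ increase with $k$, as do the $\beta_k$. By Chebyshev's sum inequality the total exponent in Eq.~\eqref{eq:gauss} is at least $\bar\beta B$, and it is clearly at most $\beta_AB$.

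The Jacobi momenta $\kappa_k$ are independent centered Gaussians with variance $|\alpha_k|^2/(2\,{\rm Re}\,\alpha_k)$ per component. This implies
\begin{align}
\frac{\langle\kappa_k^2\rangle}{2m}\le\epsilon\,(t_k^2+m^2\ell^4)\,,\qquad\epsilon=\frac3{4m\ell^2\cos2\theta}\,.
\end{align}
Inserting $P_k^0=-k\sum_{l>k}\kappa_l/\sqrt{l(l-1)}$ in Eq.~\eqref{eq:E}, we find
\begin{align}
\begin{split}
\langle\cE_0\rangle&\le\sum_{l=2}^A\frac{\epsilon\,h_l}{l(l-1)}\le\frac\epsilon A\sum_{l=2}^Ah_l\,,\\
h_l&=(t_l^2+m^2\ell^4)\sum_{j<l}(b_j-b_l)\,.
\end{split}
\end{align}
The second step is again Chebyshev's inequality, since $h_l$ increases with $l$. Jensen's inequality, applied to the normalized $\mu$, now gives
\begin{align}
\ln C_A\ge\ln G+\sum_{k=2}^A\ln s(t_k)-\frac\epsilon A\sum_{l=2}^Ah_l\,.
\end{align}
The sum over $k$ omits the smallest of $A$ terms, because $s$ is increasing. The sum over $l$ contains every pair of times once. Averaging, and using Jensen's inequality in the first two terms, we obtain $\av{\ln C_A}\ge-\delta_G-\delta_s-\delta_\cE$ with
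\begin{align}
\begin{split}
\delta_G&=\tfrac32\big(\av{\ln t}+\ln\av{1/t}\big)\,,\\
\delta_s&=\tfrac32(A-1)\ln\big(\cos2\theta+m\ell^2\sin\theta\,\av{1/t}\big)\,,\\
\delta_\cE&=(A-1)\,\epsilon\sin\theta\,\av{(t_>^2+m^2\ell^4)(t_<^{-1}-t_>^{-1})}\,.
\end{split}
\label{eq:lower}
\end{align}
Here $t$ is a single time, and $t_<$ and $t_>$ are the smaller and the larger of two independent times.

In the other direction, $C_A\le s(t_A)^{A-1}e^{(\beta_A-\bar\beta)B}$. The function $\ln s$ is concave and lies below its tangent at any $t_0$. Set $a_1=(A-1)s'(t_0)/s(t_0)$ and $a_2=2B\sin\theta$, and let $M(x)=\av{e^{xt}}$. Bounding the largest of $A$ exponentials by their sum, we get $\av{C_A^\nu}^{1/\nu}\le e^{\delta_+}$ for $\nu\ge2$, where
\begin{align}
\begin{split}
\delta_+={}&(A-1)\ln s(t_0)-a_1t_0+\tfrac1\nu\ln A\\
&+\tfrac1\nu\ln M\big(\nu[a_1+a_2-a_2/A]\big)\\
&+\tfrac{A-1}\nu\ln M(-\nu a_2/A)\,.
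\end{split}
\label{eq:upper}
\end{align}
We now apply Jensen's and H\"older's inequalities to Eq.~\eqref{eq:main}. The exponent conjugate to $\nu$ is at most $A$, so the H\"older norm of the product is at most $\av{\NS}$. For \emph{every} fugacity history we arrive at
\begin{align}
c_-\,e^{\av{\ln\NS}}\ \le\ N_A\ \le\ c_+\,\av{\NS}\,,
\label{eq:final}
\end{align}
with $c_-=Z^Ae^{-\delta_G-\delta_s-\delta_\cE}$ and $c_+=Z^Ae^{\delta_+}$.

It remains to fix $\gamma(t)$ from the equilibration times. By the argument leading to Eq.~\eqref{eq:chi}, a nucleus inserted at time $t$ survives until $t'$ with probability $e^{-A[\Gamma(t)-\Gamma(t')]}$. Its equilibration time is therefore $1/A\gamma$, also when $A\gamma\gg B$. We choose
\begin{align}
w(t)\propto t^{n-1}e^{-t/\tau}\,,\qquad n=20\,,\quad\tau=0.8\fm\,,
\end{align}
which corresponds to $\gamma=w/\!\int_0^tw\,\dd t'$. The deuteron equilibration time at $T_{\rm ch}$ is then $0.46\fm$, compared with $0.5\fm$ in \cite{Neidig}. The fraction of deuterons replaced between $T=100$ ($90$)$\MeV$ and $70\MeV$ is 88\% (70\%). These are the fractions found in \cite{Neidig} for a late onset of regeneration. At the mean emission time of $16\fm$ the deuteron width is still about $37B$.

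All averages are now elementary. The rotated density is a gamma distribution with scale $\tau'=\tau/\cos\theta$. Thus $Z=(\cos\theta)^{-n}$, $M(x)=(1-\tau'x)^{-n}$ and $\av{1/t}=1/[(n-1)\tau']$. For two times, the sum is gamma distributed with shape $2n$. It is independent of $\zeta=(t_>-t_<)/(t_>+t_<)$, which has the density $d_n(1-\zeta^2)^{n-1}$ with $d_n=2n\binom{2n}{n}4^{-n}=5.015$. It follows that
\begin{align}
\begin{split}
\av{t_<^{-1}-t_>^{-1}}&=\frac{2d_n}{(n-1)(2n-1)\tau'}\,,\\
\av{t_>^2(t_<^{-1}-t_>^{-1})}&=2n\tau'\Big(\frac{d_n+1}{n-1}-\frac{d_n}{2n}\Big)\,,
\end{split}
\end{align}
which equal $0.01688\fm^{-1}$ and $6.134\fm$. The resulting constants are listed in Table~\ref{tab}.

\begin{table}[htb]
\caption{The constants in Eq.~\eqref{eq:final}, evaluated from the closed expressions \eqref{eq:lower} and \eqref{eq:upper} with $m=939\MeV$, $\nu=20$ and $t_0=20\fm$. The last two rows are rounded outwards.}
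\label{tab}
\begin{ruledtabular}
\begin{tabular}{lccc}
 & d & t & $^4$He\\
\hline
$B$ (MeV) & 2.22 & 8.48 & 28.3\\
$r$ (fm) & 1.97 & 1.70 & 1.46\\
$A\ln Z$ & 0.100 & 0.150 & 0.200\\
$\delta_G$ & 0.039 & 0.039 & 0.039\\
$\delta_s$ & 0.149 & 0.157 & 0.141\\
$\delta_\cE$ & 0.036 & 0.073 & 0.134\\
$\delta_+$ & $-0.094$ & $-0.068$ & 0.038\\
\hline
$c_-$ & 0.88 & 0.88 & 0.89\\
$c_+$ & 1.01 & 1.09 & 1.27\\
\end{tabular}
\end{ruledtabular}
\end{table}

Suppose that $\NS$ keeps its chemical freeze-out value, as PCE approximately predicts \cite{XuRapp,Saha,Neidig}. The final yield is then between $c_-$ and $c_+$ times that of the statistical model. We take this flatness from the earlier work and do not derive it. About 14\% of the emission times lie below $70\MeV$, beyond the range studied in \cite{Neidig}. Equation \eqref{eq:final} holds whether or not $\NS$ is flat. It also bears on the reduction of the triton yield by a factor 1.8 reported in \cite{Sun}. In the present setting, the combined effects of width, nuclear size and gradual decoupling cannot lower the yield by more than 12\%. A larger reduction requires a fall of the Saha yield itself, or physics outside the model, such as the surface of the fireball.

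In summary, we have derived the law of mass action for light nuclei without assuming that they exist as quasiparticles in the medium. At constant temperature the Saha equation is exact for the outgoing nuclei. With expansion and cooling, the yield is the average \eqref{eq:main}, and its correction factor obeys the bounds \eqref{eq:bound}. For Gaussian nuclei at the LHC, the final yields of d, t and $^4$He lie between the geometric and arithmetic means of the Saha yield, up to the factors in Table~\ref{tab}. The conclusion drawn from rate equations therefore survives at widths where their usual derivation fails.

These results are exact within the model \eqref{eq:langevin} in the dilute limit. The model is nonrelativistic and uses a single absorption rate and an isotropic homogeneous flow. It neglects medium modifications of the nuclear force and correlations between an absorbed and a re-emitted nucleon. Precise numbers for $A\ge3$ with realistic forces would require the few-body propagators in Eq.~\eqref{eq:chi}. For the hypertriton the size factor $S$ is not close to one, and we do not claim a thermal yield in an expanding medium. What the solution shows is that a lifetime much shorter than $1/B$ is, by itself, no obstacle to a thermal yield.

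\end{document}
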